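\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hb}{\hat\beta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{Finite-Sample Risk Monotonicity of Optimally Tuned Ridge Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that one more observation never increases the expected prediction risk of optimally tuned ridge regression in a linear model with Gaussian features. The result holds for every sample size, dimension, covariance matrix, signal, and noise level, and the decrease is strict when the signal and noise are nonzero. This settles a conjecture of Nakkiran, Venkat, Kakade, and Ma, previously known for isotropic features and in the proportional asymptotic limit. The proof rests on an exact formula for the risk as a two-dimensional integral. From it we construct a random increase of the penalty, depending on neither the signal nor the noise, under which $n+1$ observations outperform $n$. We also show that the asymptotic monotonicity under distribution shift, due to Patil, Du, and Tibshirani, does not carry over to finite samples. For every $n$, there are covariate shifts and regression shifts under which observation $n+1$ strictly increases the optimal risk.
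\end{abstract}

\section{Introduction}\label{sec:intro}

The risk of ridge regression at a fixed penalty can rise when data are added. Tuning the penalty removes this effect in the high-dimensional limit: Patil, Du, and Tibshirani \cite{PDT} show that the limiting optimal risk is monotonic in the ratio of dimension to sample size, for any feature covariance and under any distribution shift. A statement about limits does not determine what happens to a given problem when its sample grows from $n$ to $n+1$. We therefore ask:
\begin{enumerate}
\item[(Q1)] Is the optimally tuned ridge risk monotonic at \emph{every finite sample size}?
\item[(Q2)] If so, does this remain true under \emph{distribution shift}?
\end{enumerate}

Let $X\in\R^{n\times p}$ and $y\in\R^n$ collect $n$ i.i.d.\ observations, and let $(x_0,y_0)$ be an independent test point. The ridge estimator, its expected risk, and the optimal risk are
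\[
\hb^\lambda=(X^\top X+\lambda I)^\dagger X^\top y,\qquad
R_n(\lambda)=\E\big[(x_0^\top\hb^\lambda-y_0)^2\big],\qquad
R_n^*=\inf_{\lambda\ge0}R_n(\lambda).
\]
The expectation is over both training and test data. We do not divide the loss by $n$, which rescales $\lambda$ and leaves $R_n^*$ unchanged.

Nakkiran, Venkat, Kakade, and Ma \cite{NVKM} proved that $R_{n+1}^*\le R_n^*$ for a linear model with isotropic Gaussian features and no shift. Their Conjecture~1 asserts the same for every feature covariance. We prove this conjecture, which answers (Q1) for Gaussian features, and we answer (Q2) in the negative.

\subsection{Summary of Results and Paper Outline}

\noindent\textbf{Exact risk characterization.}
Section~\ref{sec:risk} expresses the in-distribution risk, for all $n$, $p$, and covariance matrices, as an explicit integral in two variables (Proposition~\ref{prop:risk}).

\medskip\noindent\textbf{Monotonicity of optimal risk.}
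Section~\ref{sec:mono} associates with each $\lambda>0$ a random penalty $\Lambda>\lambda$ such that $\E R_{n+1}(\Lambda)\le R_n(\lambda)$ for all signals and noise levels at once (Theorem~\ref{thm:compare}). The conjecture follows, with strict inequality (Theorem~\ref{thm:mono}).

\medskip\noindent\textbf{Non-monotonicity under shift.}
Section~\ref{sec:ood} gives, for every $n$, Gaussian problems with covariate shift or regression shift in which $R^*_{n+1}>R^*_n$ (Theorem~\ref{thm:ood}). All proofs are in the supplement.

\subsection{Related Work and Comparisons}

\begin{table}[t]
\centering\small
\caption{\textbf{Monotonicity of the optimal ridge risk for a fixed signal.}}\label{tab:compare}
\medskip
\begin{tabular}{llllcl}
\toprule
Sample size & Data model & Covariance & Shift & Monotonic & Reference\\
\midrule
asymptotic & moment bounds & general & none & yes & \cite[Thm.~6]{PD}\\
asymptotic & moment bounds & general & general & yes & \cite[Sec.~4.1]{PDT}\\
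every $n$ & Gaussian linear & isotropic & none & yes & \cite[Thm.~1]{NVKM}\\
every $n$ & Gaussian linear & general & none & yes & \textbf{Theorem~\ref{thm:mono}}\\
every $n$ & Gaussian linear & general & general & no & \textbf{Theorem~\ref{thm:ood}}\\
\bottomrule
\end{tabular}
\end{table}

\noindent\textbf{Ridge risk characterization.}
Limiting risk formulas appear in \cite{DW,WX,HMRT,PDT}, and approximations with finite-sample error bounds in \cite{HMRT,CM,MS,SD}. Those errors are in general too large to decide the sign of the effect of one observation. Exact formulas for ridgeless regression under a determinantal surrogate design are given in \cite{DLM}. Our derivation borrows two devices. The first writes an inverse determinant as a Gaussian integral and reduces it to a $2\times2$ matrix integral, as in supersymmetric treatments of real Wishart matrices \cite{RKG}. The second is the identity for expected determinants under rank-one updates that underlies mixed characteristic polynomials \cite{MSS}.

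\medskip\noindent\textbf{Behavior of optimal risk.}
Table~\ref{tab:compare} lists the closest results. The isotropic proof in \cite{NVKM} uses an explicit optimal penalty that does not depend on $n$, which is unavailable for general covariances. That paper also treats anisotropic features with a penalty adapted to the population covariance, and it gives a counterexample with non-Gaussian features and heteroscedastic noise. Patil and Du \cite{PD} proved the asymptotic form of the conjecture, and \cite{PDT} extended it to shifts and negative penalties. Our data model is narrower than theirs. In exchange, the conclusion is exact and needs no bounds on the spectrum or on $p/n$. For monotonicity of other learning procedures, see \cite{LVM} and the finite-sample results for maximum likelihood in \cite{SY}.

\section{Finite-Sample Risk}\label{sec:risk}

\subsection{Data Assumptions}

\begin{assumption}[Train and test distributions]\label{asm}
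The training data follow $x\sim N(0,\Sigma)$ and $y=x^\top\beta+\varepsilon$, where $\Sigma\succ0$, $\E[\varepsilon\mid x]=0$, and $\E[\varepsilon^2\mid x]=\sigma^2$. The test point follows the same model with parameters $(\Sigma_0,\beta_0,\sigma_0^2)$.
\end{assumption}

The setting is \emph{in-distribution} if the two sets of parameters agree. In the terminology of \cite{PDT}, a change in $\Sigma$ alone is a \emph{covariate shift}, and a change in $\beta$ alone is a \emph{regression shift}. After a rotation, $\Sigma=\diag(r_1,\dots,r_p)$ with $r_1\ge\dots\ge r_p>0$. In-distribution, a singular $\Sigma$ reduces to this case by restriction to its range.

\subsection{Exact Risk Characterization}

Define $c_k=c_k(\lambda)$ by
\[
e^{\lambda w}\prod_{j=1}^p(1+r_jw)=\sum_{k\ge0}c_kw^k,\qquad c_{-1}=0.
\]
Superscripts denote omitted factors, so that $c_k^{(ij)}$ is the coefficient of $w^k$ when factors $i$ and $j$ are left out. For $0\le v\le u$, put
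\[
\Delta_j=1+2r_ju+r_j^2v^2,\qquad D_j=\frac{r_ju+r_j^2v^2}{\Delta_j}.
\]
Fix an index $i\in\{0,1,\dots,p\}$, where $0$ stands for the noise. For $1\le j\le p$, let $m_j=3$ if $j=i$ and $m_j=1$ otherwise. With the weight $\Phi=e^{-\lambda u}\prod_j\Delta_j^{-m_j/2}$, define
\[
\langle F\rangle_n=(n-1)\int_0^\infty\!\!\int_0^u v^{n-2}F\Phi\,dv\,du\quad(n\ge2),
\qquad
\langle F\rangle_1=\int_0^\infty (F\Phi)(u,0)\,du.
\]
The dependence of $m_j$, $\Phi$, and $\langle\cdot\rangle_n$ on $i$ is suppressed.

\begin{proposition}[Exact in-distribution risk]\label{prop:risk}
Under Assumption~\ref{asm} without shift, for $n\ge1$ and $\lambda>0$,
\begin{equation}\label{eq:decomp}
R_n(\lambda)=\sigma^2B_{n,0}(\lambda)+\sum_{i=1}^p r_i\beta_i^2\,B_{n,i}(\lambda),
\end{equation}
where
\begin{equation}\label{eq:B}
B_{n,i}=\Big\langle\lambda c_nu+\sum_jm_jc_n^{(j)}D_j\Big\rangle_n
=\Big\langle nc_n-\sum_jm_jr_jc_{n-1}^{(j)}D_j\Big\rangle_n.
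\end{equation}
\end{proposition}

Thus the bias along the $i$th eigenvector has the same form as the noise term, with $r_i$ counted three times in the weight and in the sum. As an example, take $p\le n-2$ and let $\lambda\to0$. The second expression in \eqref{eq:B} then gives the least squares value $B_{n,0}=(n-1)/(n-p-1)$.

\section{Properties of Optimal Risk}\label{sec:opt}

\subsection{In-Distribution Risk Monotonicity}\label{sec:mono}

One cannot compare $n$ and $n+1$ observations at an arbitrary common penalty. For instance, $R_n(0)<\infty=R_{n+1}(0)$ when $p=n+2$ and $\sigma^2>0$. The next result supplies a change of penalty that always works.

\begin{theorem}[Trading an observation for regularization]\label{thm:compare}
Let $n\ge1$ and $\lambda>0$, and let $\Lambda$ be a random variable with
\begin{equation}\label{eq:Lambda}
\mathbb{P}(\Lambda>\lambda+x)=\frac{c_n^{(1)}(\lambda)}{c_n^{(1)}(\lambda+x)},\qquad x\ge0.
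\end{equation}
Then $\E B_{n+1,i}(\Lambda)<B_{n,i}(\lambda)$ for every $i\in\{0,1,\dots,p\}$. In particular, the in-distribution risk satisfies $\E R_{n+1}(\Lambda)\le R_n(\lambda)$ for all $\beta$ and $\sigma^2$.
\end{theorem}

The function $c_n^{(1)}$ is a polynomial of degree $n$ with nonnegative coefficients, so \eqref{eq:Lambda} does define a distribution. It involves only $n$, $\lambda$, and the eigenvalues $r_2,\dots,r_p$.

\begin{theorem}[Monotonicity of optimally tuned risk]\label{thm:mono}
Under Assumption~\ref{asm} without shift, for all $n,p\ge1$ and all $(\Sigma,\beta,\sigma^2)$:
\begin{enumerate}
\item \emph{(Monotonicity)} $R^*_{n+1}\le R^*_n$. More generally, $\inf_{\lambda\ge\lambda_0}R_{n+1}(\lambda)\le\inf_{\lambda\ge\lambda_0}R_n(\lambda)$ for every $\lambda_0\ge0$.
\item \emph{(Strictness)} If $\beta\ne0$ and $\sigma^2>0$, then $R^*_{n+1}<R^*_n$.
\item \emph{(Negative penalties)} If $\sigma^2>0$, then $R_n(\lambda)=\infty$ for all $\lambda<0$. The conclusions about $R_n^*$ therefore also hold for tuning over all real $\lambda$.
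\end{enumerate}
\end{theorem}

Part 3 is consistent with the benefits of negative penalties found in \cite{WX,PDT}. Those results describe typical training sets, while the expected risk also counts the rare ones for which $X^\top X+\lambda I$ is nearly singular. By a linear change of coordinates, Theorem~\ref{thm:mono} covers every penalty $\lambda b^\top Qb$ with a fixed $Q\succ0$.

\subsection{Out-of-Distribution Risk Non-Monotonicity}\label{sec:ood}

\begin{theorem}[Non-monotonicity under shift]\label{thm:ood}
For every $n\ge1$ and every $\sigma^2=\sigma_0^2\ge0$, there are problems of each of the following kinds that satisfy Assumption~\ref{asm} and have $R^*_{n+1}>R^*_n$:
\begin{enumerate}
\item \emph{(Regression shift)} $p=n+1$ and $\Sigma_0=\Sigma$.
\item \emph{(Covariate shift)} $p=n+2$ and $\beta_0=\beta$.
\end{enumerate}
\end{theorem}

The source of the failure is the curve $\lambda\mapsto\E\hb^\lambda$. Its deterministic equivalent traces $\Sigma(\Sigma+\mu I)^{-1}\beta$, and the sample size affects only the parameterization and the range of $\mu$. In finite samples the shape of the curve also depends on $n$. A large shift can reward a point that is reachable with $n$ observations but not with $n+1$.

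\subsection{Connection to Subsampling}

The asymptotic proofs in \cite{PD,PDT} use an equivalence between subsampling and added regularization, developed earlier in \cite{LJB,DPK}. In our scaling, the implicit regularization $\mu$ solves $n=\lambda/\mu+\sum_jr_j/(r_j+\mu)$, so replacing $(n,\lambda)$ by $(n+1,\lambda+\mu)$ leaves it unchanged. We take from these works the idea of offsetting an observation by a larger penalty. In Theorem~\ref{thm:compare}, the random increment $\Lambda-\lambda$ takes the place of $\mu$. Its law is chosen so that the terms of the risk difference that involve the top eigenvalue cancel up to a positive remainder.

\section{Discussion}

For Gaussian linear models, optimal tuning makes the in-distribution ridge risk monotonic at every sample size. Monotonicity under arbitrary shift holds only asymptotically. Our covariate shift example has $\Sigma_0\Sigma\ne\Sigma\Sigma_0$, and we do not know whether finite-sample monotonicity holds when the two covariances commute, a case that includes the estimation risk. It also remains open which non-Gaussian designs are monotonic.

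\newpage
\appendix
\begin{center}\Large\textbf{Supplement}\end{center}

\section{Organization and Notation}

Appendix~\ref{app:risk} proves the risk formula. Appendix~\ref{app:opt} proves the three theorems and ends with two helper lemmas used for Theorem~\ref{thm:compare}.

Write $X=Z\Sigma^{1/2}$, where $Z$ has i.i.d.\ standard normal entries and columns $Z_j$, and let $W=Z^\top Z$. The standard basis vectors are $\ee_j$, and $\adj$ is the adjugate. We use the following facts, which also hold with any factors omitted:
\begin{gather}
c_k=c_k^{(j)}+r_jc_{k-1}^{(j)},\qquad c_k^{(j)}-c_k^{(l)}=(r_l-r_j)c_{k-1}^{(jl)},\qquad \partial_\lambda c_k=c_{k-1},\label{eq:rec}\\
kc_k=\lambda c_{k-1}+\sum_jr_jc_{k-1}^{(j)},\label{eq:euler}\\
c_k^2\ge c_{k-1}c_{k+1}.\label{eq:lc}
\end{gather}
The first two lines follow by expanding and differentiating the generating function. The third holds because convolution preserves log-concavity of nonnegative sequences without internal zeros.

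\section{Proofs in Section~\ref{sec:risk}}\label{app:risk}

\subsection{Proof of Proposition~\ref{prop:risk}}

Let $A=\lambda\Sigma^{-1}$ and $H=A+W$. Then
\[
\Sigma^{1/2}(\hb^\lambda-\beta)=-H^{-1}A\Sigma^{1/2}\beta+H^{-1}Z^\top\varepsilon.
\]
Changing the signs of columns of $Z$ shows that $\E H^{-2}$ is diagonal. Hence \eqref{eq:decomp} holds with
\[
B_{n,i}=A_{ii}^2\,\E(H^{-2})_{ii}\quad(i\ge1),\qquad B_{n,0}=1+\E\|H^{-1}Z^\top\|_F^2.
\]
These quantities are unchanged when $\lambda$ and $\Sigma$ are multiplied by a common constant. So are the integrals in \eqref{eq:B}, by a rescaling of $(u,v)$. We therefore set $\lambda=1$. The ordering of the $r_j$ plays no role in this proof. Until Part~(4), let $i\ge1$.

\paragraph{Part (1) Averaging over the design.}
Let $U\in\R^{p\times2}$ have independent rows $U_j\sim N(0,r_jI_2)$, viewed as column vectors, and put $Q=U^\top U$. Gaussian integration gives $\E_U[UU^\top e^{-\tr(U^\top WU)/2}]=2H^{-1}\det A/\det H$. Therefore
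\begin{equation}\label{eq:H2}
H^{-2}=\frac1{2\det A}\,\E_U\big[\adj(H)\,UU^\top e^{-\tr(U^\top WU)/2}\big].
\end{equation}
We average over $Z$ with $U$ fixed. The exponential changes the covariance of each row of $Z$ to $C=(I+UU^\top)^{-1}$ and contributes the factor $\det(I+Q)^{-n/2}$.

For a polynomial $q$, let $\mathcal Lq=(1+\partial_w)^nq(w)|_{w=0}$. This equals $n!$ times the coefficient of $w^n$ in $e^wq(w)$. If $z\sim N(0,C)$ and $M$ is any square matrix, then
\[
\E\det(M+zz^\top)=\det M+\tr(\adj(M)C)=(1+\partial_w)\det(M+wC)\big|_{w=0}.
\]
Apply this to the $n$ rows in turn, and then differentiate in the entries of $M$. Under the changed law of $Z$, this gives $\E\adj(H)=\mathcal L\adj(A+wC)$.

Set $A_w=A+wI$ and $N_w=I_2+\sum_jU_jU_j^\top/(1+r_jw)$. Since $C=I-U(I+Q)^{-1}U^\top$,
\[
(A+wC)A_w^{-1}U=U(I+Q)^{-1}N_w,\qquad \det(A+wC)=\det A_w\,\det\big((I+Q)^{-1}N_w\big).
\]
It follows that
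\[
\adj(A+wC)\,U=\det(A_w)\,A_w^{-1}U\adj(N_w)\adj\big((I+Q)^{-1}\big).
\]
The adjugate is linear on $2\times2$ matrices, and $U_i^\top\adj(U_iU_i^\top)=0$. Taking the $(i,i)$ entry of \eqref{eq:H2} and evaluating $\mathcal L$, we obtain
\begin{equation}\label{eq:afterZ}
B_{n,i}=\frac{n!}{2r_i}\E_U\Big[\det(I+Q)^{-n/2}\,U_i^\top\Big\{c_n^{(i)}I+\sum_{j\ne i}c_n^{(ij)}\adj(U_jU_j^\top)\Big\}\adj\big((I+Q)^{-1}\big)U_i\Big].
\end{equation}

\paragraph{Part (2) Reduction to two variables.}
Let $T=Y^\top Y$, where $Y\in\R^{n\times2}$ has i.i.d.\ standard normal entries. Then
\[
\det(I+Q)^{-n/2}(I+Q)^{-1}=n^{-1}\E_T[Te^{-\tr(TQ)/2}].
\]
Let $t,t'$ be the eigenvalues of $T$ in random order, and put $u=(t+t')/2$ and $v=\sqrt{tt'}$, so that $\Delta_j=\det(I+r_jT)$. For $n\ge2$, the eigenvalue density is proportional to $|t-t'|(tt')^{(n-3)/2}e^{-(t+t')/2}$. Thus $(u,v)$ has density $v^{n-2}e^{-u}/(n-2)!$ on $0<v<u$. For $n=1$, we have $v=0$ and $u$ is standard exponential. In both cases,
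\[
\langle F\rangle_n=(n-1)!\,\E_T\Big[F\prod_j\Delta_j^{-m_j/2}\Big].
\]
We use this equation to extend $\langle\cdot\rangle_n$ to functions of $t$.

Insert the representation by $T$ into \eqref{eq:afterZ} and average over $U$ with $T$ fixed. The exponential changes the covariance of $U_j$ to $r_j(I+r_jT)^{-1}$ and contributes $\Delta_j^{-1/2}$. The adjugate interchanges $t$ and $t'$, and $(1+r_it')^{-1}=(1+r_it)/\Delta_i$. With $\delta_j=r_jt/(1+r_jt)$, the result is
\begin{equation}\label{eq:raw}
B_{n,i}=\Big\langle(1+r_it)\Big(c_n^{(i)}t+\sum_{j\ne i}c_n^{(ij)}\delta_j\Big)\Big\rangle_n.
\end{equation}

\paragraph{Part (3) Simplification.}
Put $\psi(t)=t+\sum_jm_j\delta_j$. The vector fields $Y\mapsto Y$ and $Y\mapsto YY^\top Y$ have divergences $2n$ and $(n+3)\tr T$. The derivatives of $\log\Phi$ along them are $-\tr\psi(T)$ and $-\tr(T\psi(T))$. Integration by parts in $Y$ gives
\begin{equation}\label{eq:ward}
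\langle\psi(t)-n\rangle_n=0,\qquad\langle t(\psi(t)-n-3)\rangle_n=0.
\end{equation}
By \eqref{eq:rec},
\begin{align*}
(1+r_it)c_n^{(i)}t&=c_nt+r_it\big(c_n^{(i)}t-c_{n-1}^{(i)}\big),\\
(1+r_it)c_n^{(ij)}\delta_j&=c_n^{(j)}\delta_j+r_it\big(c_n^{(i)}\delta_j-r_jc_{n-1}^{(ij)}\big).
\end{align*}
Summing and using \eqref{eq:euler} with factor $i$ omitted, the integrand in \eqref{eq:raw} becomes
\[
c_nt+\sum_{j\ne i}c_n^{(j)}\delta_j+r_ic_n^{(i)}t\big(\psi(t)-3\delta_i-n\big).
\]
By \eqref{eq:ward}, the last term can be replaced by $3r_ic_n^{(i)}t(1-\delta_i)=3c_n^{(i)}\delta_i$. Averaging over the order of $t,t'$ turns $t$ into $u$ and $\delta_j$ into $D_j$. This proves the first expression in \eqref{eq:B}.

For general $\lambda$, the first identity in \eqref{eq:ward} reads
\begin{equation}\label{eq:scale}
\Big\langle\lambda u+\sum_jm_jD_j-n\Big\rangle_n=0,
\end{equation}
and its proof also applies to $i=0$. Together with $c_n^{(j)}=c_n-r_jc_{n-1}^{(j)}$, it gives the second expression.

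\paragraph{Part (4) The noise term.}
Append a feature $i=p+1$ with variance $r$, and denote the enlarged matrix $H$ by $\tilde H$. Block inversion gives
\[
r^{-1}\tilde H^{-1}\ee_i=\kappa\,(-H^{-1}Z^\top Z_i,\,1),\qquad (1+r\|Z_i\|^2)^{-1}\le\kappa\le1.
\]
By dominated convergence, $B_{n,p+1}$ for the enlarged problem tends to $B_{n,0}$ for the original problem as $r\to0$. The integrals in \eqref{eq:B} converge to those for $i=0$, again by dominated convergence. \qed

\section{Proofs in Section~\ref{sec:opt}}\label{app:opt}

Fix $n\ge1$ and $i\in\{0,\dots,p\}$. Quantities written without an argument are evaluated at $\lambda$. Define
\[
\cI[F]=\int_0^\infty\!\!\int_0^uv^{n-1}F\Phi\,dv\,du,\qquad
\gamma_j=r_jc_n^{(j)},\qquad\nu_j=\frac{r_j}{\Delta_j},\qquad C_j=\nu_j(1+r_jv),
\]
with $\gamma_0=0$. Note that $\langle F\rangle_{n+1}=n\cI[F]$. Let
\begin{equation}\label{eq:Gamma}
\Gamma=\lambda\sum_km_k\nu_kr_k\big(c_n-c_n^{(k)}\big)+\sum_{j,k:\,r_k>r_j}m_jm_k\nu_j\nu_k(r_k-r_j)\big(c_n^{(j)}-c_n^{(k)}\big).
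\end{equation}
Every term of $\Gamma$ is nonnegative by \eqref{eq:rec}. For $2\le j\le p$, put
\begin{equation}\label{eq:lg}
\ell_j=\frac{c_n^{(1)}}{c_{n-1}^{(1j)}}=r_j+\frac{c_n^{(1j)}}{c_{n-1}^{(1j)}},\qquad
g_j=r_j\big(c_n^{(j)}-c_n^{(1)}\big)=\frac{r_j(r_1-r_j)c_n^{(1)}}{\ell_j}\in[0,\gamma_j].
\end{equation}

Let $\xi$ be a standard exponential variable. For $s>0$, set $\omega(s)=\E[\xi/(s+\xi)]$ and $f(s)=\E[1/(s+\xi)]$. Then
\begin{equation}\label{eq:omega}
sf=1-\omega,\qquad-\omega'=f-\omega\ge\omega^2,\qquad\omega\le\frac1{s+1}.
\end{equation}
Indeed, integration by parts gives $f-\omega=\E[\xi/(s+\xi)^2]=-\omega'$. The two inequalities follow from the Cauchy--Schwarz and Jensen inequalities, since $\E\xi=1$.

\subsection{Proof of Theorem~\ref{thm:compare}}

We bound $G_i=B_{n,i}(\lambda)-\E B_{n+1,i}(\Lambda)$ from below by the integral of a positive function.

\paragraph{Part (1) An exact expression for the gap.}
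Let $P(x)$ be the right side of \eqref{eq:Lambda}, and define
\[
d_j(u)=\int_0^\infty ue^{-xu}\big\{\gamma_j(\lambda)-P(x)\gamma_j(\lambda+x)\big\}\,dx.
\]
Then $d_0=d_1=0$. For $j\ge2$, we have $c_n^{(j)}/c_n^{(1)}=1+(r_1-r_j)/\ell_j$, and so
\[
\gamma_j(\lambda)-P(x)\gamma_j(\lambda+x)=g_j\Big(1-\frac{\ell_j(\lambda)}{\ell_j(\lambda+x)}\Big).
\]
Writing $q_k=c_k^{(1j)}$, we have $\partial_\lambda\ell_j=1-q_nq_{n-2}/q_{n-1}^2\in[0,1]$ by \eqref{eq:rec} and \eqref{eq:lc}. The substitution $x=\xi/u$ now shows that
\begin{equation}\label{eq:d}
d_j\text{ is nonincreasing in }u,\qquad 0\le d_j(u)\le g_j\,\omega(\ell_ju).
\end{equation}

We have $\E B_{n+1,i}(\Lambda)-B_{n+1,i}(\lambda)=\int_0^\infty P(x)B_{n+1,i}'(\lambda+x)\,dx$, and replacing $\lambda$ by $\lambda+x$ multiplies $\Phi$ by $e^{-xu}$. By \eqref{eq:deriv} of Lemma~\ref{lem:diff}, this integral equals
\[
n\cI\Big[2(\gamma_i-d_i)-(u-v)\Big(1+\frac vu\Big)\sum_jm_j\nu_j(\gamma_j-d_j)\Big].
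\]
The bound $P(x)\gamma_j(\lambda+x)\le\gamma_j(\lambda)$ justifies the changes in the order of integration. Subtracting from \eqref{eq:diff} gives
\begin{equation}\label{eq:gap}
G_i=2n\cI[d_i]+n\sum_jm_j\,\cI\Big[(u-v)\nu_j\Big\{\frac vu\gamma_j-\Big(1+\frac vu\Big)d_j\Big\}\Big]+\cI[v(u-v)\Gamma].
\end{equation}
The only negative contributions are those containing $d_j$ inside the sum.

\paragraph{Part (2) The negative term with $j=i$.}
Suppose $i\ge1$. We have $-\partial_u\log\Phi\ge3\nu_i$ and $d_i'\le0$. Integration by parts in $u$ gives
\[
\cI[d_i]=\cI\big[(u-v)(-d_i\,\partial_u\log\Phi-d_i')\big]\ge3\,\cI[(u-v)\nu_id_i].
\]
Since $m_i=3$ and $1+v/u\le2$, the term $2n\cI[d_i]$ in \eqref{eq:gap} absorbs the negative term with $j=i$.

\paragraph{Part (3) The other negative terms.}
If $r_j=r_1$, then $d_j=0$. It remains to treat the indices in $J=\{j:\ j\ne i,\ r_j<r_1\}$, all of which have $m_j=1$. Write $\omega_j=\omega(\ell_ju)$ and $f_j=f(\ell_ju)$. By \eqref{eq:lg}--\eqref{eq:d},
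\[
\frac vu\gamma_j-\Big(1+\frac vu\Big)d_j\ \ge\ g_j\Big\{\frac vu(1-\omega_j)-\omega_j\Big\}=g_j(v\ell_jf_j-\omega_j).
\]
The function $v^n(u-v)\omega_j\nu_j\Phi$ vanishes on the boundary of $\{0<v<u\}$ and decays exponentially. Its derivative along $\partial_u+\partial_v$ therefore integrates to zero. As $(\partial_u+\partial_v)\log\Delta_k=2C_k$, this says
\[
n\cI[(u-v)\nu_j\omega_j]=\cI\Big[v(u-v)\nu_j\Big\{\ell_j(f_j-\omega_j)+\omega_j\Big(\lambda+\sum_km_kC_k+2C_j\Big)\Big\}\Big].
\]
Also, $(n-1)f_j+\omega_j\ge\omega_j\{n+(n-1)\omega_j\}$ by \eqref{eq:omega}.

Insert these facts into \eqref{eq:gap}. Of the positive terms with index outside $J$, keep those with index in $K=\{1,i\}\setminus\{0\}$. We obtain
\begin{equation}\label{eq:lower}
G_i\ge\cI[v(u-v)\Psi],
\end{equation}
where
\begin{equation}\label{eq:Psi}
\Psi=\frac nu\sum_{k\in K}m_k\nu_k\gamma_k+\Gamma+\sum_{j\in J}g_j\nu_j\omega_j\Big\{\ell_j\big(n+(n-1)\omega_j\big)-\lambda-\sum_km_kC_k-2C_j\Big\}.
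\end{equation}
Lemma~\ref{lem:pos} shows that $\Psi>0$ pointwise, so $G_i>0$. The statement about the risk follows from \eqref{eq:decomp}. \qed

\subsection{Proof of Theorem~\ref{thm:mono}}

With or without shift, $R_n(\lambda)\to R_n(0)\in[0,\infty]$ as $\lambda\downarrow0$. The bias converges by dominated convergence. The variance $\sigma^2\E\tr[\Sigma_0X^\top X(X^\top X+\lambda I)^{-2}]$ converges by monotone convergence. Thus $R_n^*$ is also the infimum over $\lambda>0$.

\paragraph{Part (1) Monotonicity.}
For each $\lambda>0$, Theorem~\ref{thm:compare} gives $\inf_{\lambda'\ge\lambda}R_{n+1}(\lambda')\le R_n(\lambda)$. Take the infimum over positive $\lambda\ge\lambda_0$.

\paragraph{Part (2) Strictness.}
As $\lambda\to\infty$, we have $\lambda\hb^\lambda\to X^\top y$ in $L^2$, and so
\[
R_n(\lambda)=\sigma^2+\beta^\top\Sigma\beta-2n\beta^\top\Sigma^2\beta/\lambda+o(1/\lambda).
\]
Hence $R_n^*$ is attained at some $\lambda^*\in[0,\infty)$. For every $\lambda>0$, Theorem~\ref{thm:compare} gives
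\[
R_n(\lambda)-R^*_{n+1}\ge\sigma^2G_0(\lambda)>0.
\]
This settles the case $\lambda^*>0$. Suppose $\lambda^*=0$ and $p>n$. Then $\Psi$ is continuous at $\lambda=0$, and it is positive there by Lemma~\ref{lem:pos}. Fatou's lemma in \eqref{eq:lower} gives $\liminf_{\lambda\downarrow0}G_0(\lambda)>0$, as required. Finally, suppose $\lambda^*=0$ and $p\le n$. Then $R_n(0)=\sigma^2(1+\E\tr W^{-1})$ is finite, which forces $p\le n-2$. In that case $R_n(0)=\sigma^2\{1+p/(n-p-1)\}>R_{n+1}(0)$.

\paragraph{Part (3) Negative penalties.}
The variance is at least $\sigma^2r_p\,\E[s/(s+\lambda)^2]$, where $s$ is the largest eigenvalue of $X^\top X$. Given $Z/\|Z\|_F$, the variable $s$ is a positive multiple of a $\chi^2_{np}$ variable. Its conditional density is continuous and positive at $-\lambda$, so the expectation is infinite. \qed

\subsection{Proof of Theorem~\ref{thm:ood}}

With $m$ observations and diagonal $\Sigma$, sign symmetry gives $\E\hb^\lambda_k=\mu_{m,k}(\lambda)\beta_k$ for $\lambda>0$, where
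\[
\mu_{m,k}(\lambda)=\E\big[r_kZ_k^\top(XX^\top+\lambda I)^{-1}Z_k\big].
\]
The integrand lies in $[0,1]$. If at least $m$ features have positive variance, then $\mu_{m,k}$ extends continuously to $[0,\infty]$. Put $h_m=\mu_{m,1}-\mu_{m,2}$. In this proof the eigenvalues are not ordered.

\paragraph{Part (1) Two features.}
Take $\Sigma=\diag(4,1)$. Let $u=\tr W/2$, $v=\sqrt{\det W}$, and $s=\sqrt{u^2-v^2}$. By rotation invariance, $W_{11}=u+s\cos\vartheta$ and $W_{22}=u-s\cos\vartheta$, where $\vartheta$ is uniform and independent of $(u,v)$. With $\alpha=5u+\lambda+4v^2/\lambda$, inverting the $2\times2$ matrix $X^\top X+\lambda I$ gives
\[
h_m(\lambda)=\E\,\frac{3u+5s\cos\vartheta}{\alpha+3s\cos\vartheta}=\E\Big[\frac53-\frac{5\alpha-9u}{3\sqrt{\alpha^2-9s^2}}\Big].
\]
Since $(5\alpha-9u)^2-16(\alpha^2-9s^2)=9(\lambda-4v^2/\lambda)^2$, the last integrand is at most $1/3$, with equality only when $\lambda=2v$. For $m=2$, the variable $v$ has a density and $h_2(0)=h_2(\infty)=0$. Hence $\sup h_2<1/3$. For $m=1$, we have $v=0$, and so $h_1(\lambda)\to1/3$ as $\lambda\downarrow0$.

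\paragraph{Part (2) General $n$.}
Append $n-1$ features of variance $t$, and let $m\in\{n,n+1\}$. Let the columns of $V$ be an orthonormal basis for the orthogonal complement of the appended columns in $\R^m$. As $t\uparrow\infty$, the matrix $(XX^\top+\lambda I)^{-1}$ decreases to
\[
V\big\{V^\top(4Z_1Z_1^\top+Z_2Z_2^\top)V+\lambda I\big\}^{-1}V^\top.
\]
The vectors $V^\top Z_1$ and $V^\top Z_2$ are independent standard normal vectors. So $\mu_{m,1}$ and $\mu_{m,2}$ decrease to their values in Part~(1) for $m-n+1$ observations. The convergence is uniform on $[0,\infty]$ by Dini's theorem. We can therefore fix $t$ and $\lambda_1\in(0,\infty)$ such that
\[
\eta:=h_n(\lambda_1)-\sup_\lambda h_{n+1}(\lambda)>0.
\]

\paragraph{Part (3) Regression shift.}
Take $\beta=\ee_1+\ee_2$ and $\beta_0=\beta+L\Sigma^{-1}(\ee_1-\ee_2)$ with $L>0$. If $R^{\rm in}_m$ denotes the in-distribution risk, then $R_m=R_m^{\rm in}-2Lh_m+5L^2/4$. Thus $R^*_{n+1}-R_n(\lambda_1)\ge2L\eta-R_n^{\rm in}(\lambda_1)$, which is positive for large $L$.

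\paragraph{Part (4) Covariate shift.}
Append one more feature, with index $p=n+2$ and variance $\epsilon$. Take
\[
\beta=\beta_0=\ee_1+\ee_2+L\ee_p,\qquad\Sigma_0=qq^\top+\epsilon I,\qquad q=\ee_1-\ee_2+\ee_p.
\]
We keep the notation $h_m$ for the functions of Part~(2). As $\epsilon\downarrow0$,
\[
R_n(\lambda_1)-\sigma^2\to\kappa-2Lh_n(\lambda_1)+L^2,
\]
where $\kappa$ is the value of $\E(\hb_1^{\lambda_1}-\hb_2^{\lambda_1})^2$ at $\epsilon=0$ and does not depend on $L$. By Jensen's inequality,
\[
R_{n+1}(\lambda)-\sigma^2\ge(\mu_{n+1,1}-\mu_{n+1,2}+L\mu_{n+1,p}-L)^2.
\]
Each $\mu_{n+1,k}$ is monotonic in $\epsilon$. By Dini's theorem, the right side converges uniformly in $\lambda$ to $(h_{n+1}-L)^2\ge L^2-2L\sup h_{n+1}$. Choose $L$ with $2L\eta>\kappa$, and then choose $\epsilon>0$ small enough. \qed

\subsection{Helper Lemmas}

\begin{lemma}[Risk differences and derivatives]\label{lem:diff}
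For $n\ge1$ and $\lambda>0$,
\begin{align}
B_{n,i}-B_{n+1,i}&=n\cI\Big[2\gamma_i-(u-v)\sum_jm_j\nu_j\gamma_j\Big]+\cI[v(u-v)\Gamma],\label{eq:diff}\\
B'_{n+1,i}&=n\cI\Big[2\gamma_iu-(u^2-v^2)\sum_jm_j\nu_j\gamma_j\Big].\label{eq:deriv}
\end{align}
\end{lemma}

\begin{proof}
Let $F_0=\lambda c_n+\sum_jm_j\gamma_j/\Delta_j$ and $F_1=\sum_jm_j\nu_j\gamma_j$. By \eqref{eq:euler}, we have $(n+1)c_{n+1}=\lambda c_n+\sum_jm_j\gamma_j-2\gamma_i$. Also, $1-D_j=(1+r_ju)/\Delta_j$. The first expression in \eqref{eq:B} at $n$ and the second at $n+1$ thus give
\begin{equation}\label{eq:two}
B_{n,i}=\langle uF_0+v^2F_1\rangle_n,\qquad B_{n+1,i}=n\cI[F_0+uF_1-2\gamma_i].
\end{equation}
Integration by parts, in $v$ and in $u$ respectively, yields
\begin{align*}
\langle uF_0\rangle_n&=n\cI[F_0]-\int_0^\infty\!\!\int_0^uv^{n-1}(u-v)\,\partial_v(F_0\Phi)\,dv\,du,\\
\langle v^2F_1\rangle_n=(n-1)\cI[vF_1]&=n\cI[vF_1]+\int_0^\infty\!\!\int_0^uv^{n}(u-v)\,\partial_u(F_1\Phi)\,dv\,du.
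\end{align*}
Both lines hold for $n=1$ as well, where $\langle uF_0\rangle_1$ is the boundary term at $v=0$. Direct differentiation shows that $\partial_vF_0=v\,\partial_uF_1$, $\partial_u\Phi=-S_0\Phi$, and $\partial_v\Phi=-vS_1\Phi$, where $S_0=\lambda+\sum_km_k\nu_k$ and $S_1=\sum_km_kr_k\nu_k$. The two double integrals, with their signs, therefore sum to $\cI[v(u-v)(S_1F_0-S_0F_1)]$. Pairing the terms $(j,k)$ and $(k,j)$ gives $S_1F_0-S_0F_1=\Gamma$. This proves \eqref{eq:diff}.

Next, differentiate the second expression in \eqref{eq:B} at $n+1$. Since $\partial_\lambda\Phi=-u\Phi$,
\[
B'_{n+1,i}=\Big\langle(n+1)c_n-\sum_jm_jr_jc_{n-1}^{(j)}D_j\Big\rangle_{n+1}-\big\langle u(F_0+uF_1-2\gamma_i)\big\rangle_{n+1}.
\]
By \eqref{eq:scale} at $n+1$ and \eqref{eq:rec}, the first term equals $\langle uF_0+v^2F_1\rangle_{n+1}$. This proves \eqref{eq:deriv}.
\end{proof}

\begin{lemma}[Pointwise positivity]\label{lem:pos}
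Suppose that $\lambda>0$, or that $\lambda=0$ and $p>n$. Then the function $\Psi$ in \eqref{eq:Psi} is positive on $0<v<u$.
\end{lemma}

\begin{proof}
Under either hypothesis, all $c_n^{(k)}$ and $c_{n-1}^{(1k)}$ are positive. The claim is immediate if $J$ is empty. Otherwise, we share out the first two terms of \eqref{eq:Psi} among the indices $j\in J$. By \eqref{eq:euler} with factor $1$ omitted, $\sum_{j\ne1}r_j/\ell_j\le n$. We give $j$ the first term of \eqref{eq:Psi} with $n$ replaced by $r_j/\ell_j$, together with the terms $(j,k)$ of \eqref{eq:Gamma} for all $r_k>r_j$. It suffices to show that the resulting total for each $j$ is positive.

Fix $j\in J$, and set
\[
a=r_ju,\qquad b=r_jv,\qquad z_k=\frac{r_k}{r_j},\qquad N=\frac{\ell_j}{r_j}\ge1,\qquad\rho=\frac1{\omega_j}.
\]
Then $0<b<a$, and $\rho\ge Na+1\ge a+1$ by \eqref{eq:omega}. Also, $(1+z_kb)^2\le\Delta_k\le(1+z_ka)^2$. Let $\theta_1=1$, and let $\theta_k=1-c_n^{(k)}/c_n^{(j)}$ for $k\ne1$. By \eqref{eq:rec},
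\begin{equation}\label{eq:theta}
0\le\theta_k\le1-1/z_k\qquad\text{if }k\ne1\text{ and }z_k\ge1.
\end{equation}
Define
\[
\varphi_k=\frac{z_k\{1+z_kb-\rho(z_k-1)_+\theta_k\}}{\Delta_k},\qquad
\chi_k=\frac{\rho}{Na}\cdot\frac{z_k\Delta_j}{\Delta_k}\cdot\frac{\gamma_k}{g_j}.
\]
For $z_k>1$, \eqref{eq:lg} gives $r_j(c_n^{(j)}-c_n^{(k)})/g_j\ge\theta_k$. Hence the total for $j$, divided by $r_jg_j\nu_j\omega_j>0$, is at least
\begin{equation}\label{eq:Psij}
\Psi_j=N\Big(n+\frac{n-1}\rho\Big)-\frac\lambda{r_j}-\sum_km_k\varphi_k-2\varphi_j+\sum_{k\in K}m_k\chi_k.
\end{equation}

\medskip\noindent\textbf{Part (1) The indices other than $1$ and $j$.}
We claim that
\begin{equation}\label{eq:step1}
\frac\lambda{r_j}+\sum_{k\ne1,j}\varphi_k\le N\Big(n+\frac{n-1}\rho\Big)-1.
\end{equation}
Let $w_k=z_kc_{n-1}^{(1k)}/c_{n-1}^{(1j)}$, so that $w_j=1$. By \eqref{eq:euler} with factor $1$ omitted, and since $c_{n-1}^{(1)}\ge c_{n-1}^{(1j)}$,
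\[
\frac\lambda{r_j}+\sum_{k\ne1,j}w_k\le nN-1.
\]
If $z_k\le1$ or $n=1$, then $\varphi_k\le z_k\le w_k$. This already proves \eqref{eq:step1} for $n=1$.

Now let $n\ge2$, $k\ne1$, and $z=z_k>1$. With $q_l=c_l^{(1jk)}$, \eqref{eq:rec} and \eqref{eq:lc} give
\[
c_{n-1}^{(1k)}c_n^{(j)}-c_{n-1}^{(1j)}c_n^{(k)}=(r_k-r_j)(q_{n-1}^2-q_nq_{n-2})\ge0,
\]
which says that $w_k\ge z(1-\theta_k)$. Moreover,
\[
\varphi_k\le\Big(1+\frac1{4\rho}\Big)z(1-\theta_k).
\]
Both sides are affine in $\theta_k$, so it is enough to check the endpoints in \eqref{eq:theta}. At $\theta_k=0$ we have $\varphi_k\le z$. At $\theta_k=1-1/z$, we have
\[
\Delta_k\varphi_k=(1+zb)+(z-1)(1+zb)-\rho(z-1)^2\le(1+zb)+\frac{(1+zb)^2}{4\rho}\le\Big(1+\frac1{4\rho}\Big)\Delta_k.
\]
The left side of \eqref{eq:step1} is therefore at most $(1+1/(4\rho))(nN-1)$. The claim follows because $n/4\le n-1$.

\medskip\noindent\textbf{Part (2) The top eigenvalue.}
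We claim that
\begin{equation}\label{eq:step2}
\chi_1-\varphi_1\ge\min(a^{-1},a^{-2}).
\end{equation}
Write $z=z_1>1$. By \eqref{eq:lg}, $\gamma_1/g_j=Nz/(z-1)\ge N$. Using $\rho\ge a+1$, $\Delta_j\ge1+2a$, and $b\le a$, we get
\[
\chi_1-\varphi_1\ge\frac z{\Delta_1}\Big\{\frac{\rho\Delta_j}a+\rho(z-1)-1-zb\Big\}\ge\frac{z(z+1+a+1/a)}{(1+za)^2}.
\]
For $a\ge1$, the numerator times $a^2$ is at least $z^2a^2+3za^2\ge(1+za)^2$. For $a\le1$, the numerator times $a$, minus the denominator, equals $a(1-a)z^2+(1-a+a^2)z-1$. This is increasing in $z$ and vanishes at $z=1$. The claim follows in both cases.

\medskip\noindent\textbf{Part (3) The two extra copies of $i$.}
We claim that, if $i\notin\{0,1\}$, then
\begin{equation}\label{eq:step3}
2\varphi_i-3\chi_i\le\frac1{2\Delta_j}.
\end{equation}
Write $z=z_i$. Since $g_j\le\gamma_j$ and $\rho\ge Na$, we have $\chi_i\ge z^2(1-\theta_i)\Delta_j/\Delta_i$. Hence
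\[
\Delta_i(2\varphi_i-3\chi_i)\le2z\{1+zb-\rho(z-1)_+\theta_i\}-3z^2(1-\theta_i)\Delta_j.
\]
If $z<1$, then $\theta_i\le0$. As $2b\le\Delta_j$, the right side is at most $2z-2z^2\Delta_j\le1/(2\Delta_j)$. If $z\ge1$, the right side is affine in $\theta_i$, and we check the endpoints in \eqref{eq:theta}. At $\theta_i=0$, it is at most $2z^2(1+b)-3z^2\Delta_j\le0$. At $\theta_i=1-1/z$, the bound $\rho\ge b$ shows that it is at most $2z(1+2b)-3z\Delta_j\le0$. The claim follows since $\Delta_i\ge1$.

\medskip\noindent\textbf{Part (4) Conclusion.}
Insert \eqref{eq:step1}--\eqref{eq:step3} into \eqref{eq:Psij}. Since $m_1\ge1$,
\[
\Psi_j\ge1-3\varphi_j+\min(a^{-1},a^{-2})-\frac1{2\Delta_j}.
\]
Here $\varphi_j=(1+b)/\Delta_j$ and $\Delta_j=1+2a+b^2$, so
\[
\Delta_j\Psi_j\ge\Delta_j\min(a^{-1},a^{-2})+2a+b^2-3b-\frac52.
\]
If $a\le1$, then $\Delta_j/a\ge3$ and $2a+b^2-3b\ge b^2-b\ge-1/4$. The right side is then at least $1/4$. If $a\ge1$, then $\Delta_j/a^2+b^2\ge2/a+2b^2/a$, and the right side is at least
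\[
\Big(\frac{7a}8+\frac2a\Big)+\Big(\frac{9a}8+\frac{2b^2}a-3b\Big)-\frac52\ge\sqrt7-\frac52>0
\]
by the inequality of arithmetic and geometric means. Thus $\Psi_j>0$ for every $j\in J$.
\end{proof}

\end{document}
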